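# Higher discriminants by a half-ball argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Migliorini and Shende proved that the higher discriminants of a proper map control the characteristic cycle of the direct image and the supports of its summands. We prove both statements by one short argument. For a smooth source it uses generic smoothness, proper base change, and the contractibility of a half-ball. For a singular source, Thom's isotopy lemma replaces the implicit function theorem. We use no singular supports, Lagrangian geometry, decomposition theorem or hard Lefschetz theorem. The same argument proves their support theorem in positive characteristic.

## 1. Introduction

### The theorem

Varieties are complex algebraic, except in §4. Let $f:Y\to X$ be proper, with $X$ smooth of pure dimension $n$. This includes the case of a singular base, where the discriminants are defined by composing $f$ with a local closed embedding into a smooth variety [MS, §3.1].

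Fix an algebraic Whitney stratification of $Y$. Write $S_y$ for the stratum through $y$, and put
$$I_y=df_y(T_yS_y)\subset T_{f(y)}X .$$
For smooth $Y$ one takes the trivial stratification, so that $I_y$ is the image of $df_y$. For singular $Y$, [MS] takes the canonical Whitney stratification; here any will do.

A subspace $W\subset T_xX$ is **transverse** if $W+I_y=T_xX$ for every $y\in f^{-1}(x)$. For $0\le i\le n$, the **higher discriminants** are
$$\Delta^i=\{x\in X:\ \text{no subspace of } T_xX \text{ of dimension } i-1 \text{ is transverse}\}.$$
In particular $\Delta^0=X$. For an irreducible closed subvariety $Z\subset X$, let $T^*_ZX$ denote the closure of the conormal bundle of $Z_{\rm reg}$.

The main result of Migliorini and Shende is the following pair of statements.

> **Theorem A** [MS]. Every component of the characteristic cycle of $f_*\mathbf 1_Y$ is $T^*_ZX$ for a codimension-$i$ component $Z$ of some $\Delta^i$.
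>
> **Theorem B** [MS]. If $f$ is projective, every component of the support of a direct summand of $Rf_*IC_Y$ is a codimension-$i$ component of some $\Delta^i$.

We prove them together, in a slightly more general form.

**Theorem 1.** *Let $f$ be proper. Let $F$ be a bounded complex of sheaves on $Y$, with coefficients in any field, whose cohomology sheaves are local systems of finite rank on each stratum. Let $G$ be a direct summand of $Rf_*F$, and let $Z\subset X$ be an irreducible closed subvariety of codimension $c$. Suppose that*

* *(a) $T^*_ZX$ occurs in the characteristic cycle $CC(G)$, or*
* *(b) $Z$ is an irreducible component of the support of $G$.*

*Then $Z$ is an irreducible component of $\Delta^c$.*

Theorem A is case (a) with $F=\mathbb Q_Y$ and $G=Rf_*F$. Theorem B is case (b) with $F=IC_Y$, which is constructible along every Whitney stratification [GM1].

### Previous proofs

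I know of two proofs, both in [MS]. Later applications, such as [MSV, dCHM, MSY], quote the result from there.

1. The first proof [MS, §2] begins by decomposing a cone $\Lambda\subset T^*X$ into conormal varieties (their Theorem C), using the structure theory of conic subanalytic Lagrangian sets. It then applies the theory of singular supports of constructible sheaves [KS] and, for Theorem B, the decomposition theorem [BBD]. The case of singular $Y$ is only sketched.
2. The second proof [MS, Theorem 4.3] gives Theorem B for smooth $Y$. It works in any characteristic, provided $\operatorname{codim}\Delta^i\ge i$. It uses slicing, the decomposition theorem, relative hard Lefschetz, and the behaviour of simple perverse sheaves under restriction to divisors.

### What is new

The contribution is a shorter route to the theorem. If $Z\not\subset\Delta^c$, a transverse $(c-1)$-plane and a tangent space of $Z$ lie in a common hyperplane. This gives one real function $g$, nonnegative on $Z$, such that $g\circ f$ has no critical point on the fibre. A single stalk computation with $g$ then rules out both (a) and (b).

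This removes Theorem C and the machinery listed above. It also treats singular $Y$ in full, and it applies to coefficient fields for which the decomposition theorem fails.

The ingredients are classical. The idea that a transverse disc excludes vanishing cycles, and the use of generic smoothness to bound $\dim\Delta^i$, appear in [MS, §1.3]. Lemma 3 below is the pointwise computation underlying Kashiwara's direct image estimate [KS, Proposition 5.4.4]; compare [B, Lemma 2.2]. In [DGT], local acyclicity is combined with the decomposition theorem to exclude summands in a different setting.

Although Theorem C is not needed, §5 gives a short proof of it under the assumption, made without proof in [MS], that $\Lambda$ is Lagrangian. I do not prove that assumption. Nothing in §§2–4 depends on it.

## 2. Definitions and standard facts

Let $G$ be a complex of sheaves, and let $g$ be a continuous real function near a point $x$, with $g(x)=0$. Put
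$$M_{g,x}(G)=\big(R\Gamma_{\{g\ge0\}}G\big)_x .$$
Its cohomology is $\varinjlim_{U\ni x}H^*(U,\,U\cap\{g<0\};\,G)$. The functor $M_{g,x}$ is additive, and
$$M_{g,x}(G)=G_x\quad\text{if } g\ge 0 \text{ on the support of } G \text{ near } x. \tag{1}$$

The complex $Rf_*F$ is algebraically constructible, and hence so are its summands. We use the standard Morse-theoretic definition of the characteristic cycle of such a complex $G$; see [K] and [SV, §2].

Take a general point $(x,\xi)$ of $T_Z^*X$, that is, a point of a suitable dense Zariski open subset. Take a real analytic function $g$ such that $g(x)=0$, $dg_x=\operatorname{Re}\xi$, and $g|_Z$ has a nondegenerate minimum at $x$. Then
$$\text{the coefficient of } T^*_ZX \text{ in } CC(G) \text{ is } \pm\chi\big(M_{g,x}(G)\big). \tag{2}$$
The sign convention will not matter. For the equivalent description by vanishing cycles on a normal slice, see [S, Chapter 5]. The cycle depends only on the function $x\mapsto\chi(G_x)$, and $CC(f_*\mathbf 1_Y)=CC(Rf_*\mathbb Q_Y)$.

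We use the following standard facts.

**Generic smoothness** [H, III.10.7]. A morphism $P\to Z$ of smooth complex varieties is a submersion over some dense Zariski open subset of $Z$. The preimage of that subset may be empty.

**Proper base change** [KS, §§2.5–2.6]. For a proper map $f$ of locally compact spaces and a bounded below complex $E$, we have $(Rf_*E)_x=R\Gamma(f^{-1}(x),E)$.

The next two facts are needed only when the stratification is nontrivial.

**Thom's isotopy lemma, local form** ([M, §§7–11], [GM2, I.1.5]). Let $h$ be a real function near $y\in Y$ that is smooth in a local embedding of $Y$. Suppose $h(y)=0$ and $d(h|_{S_y})_y\neq0$. Then $y$ has an open neighbourhood homeomorphic to a product $V\times(-\varepsilon,\varepsilon)$, in which $h$ is the second coordinate and each segment $\{v\}\times(-\varepsilon,\varepsilon)$ lies in one stratum.

**Homotopy invariance** [KS, Proposition 2.7.8]. Let $J'\subset J$ be nonempty open intervals. Let $E$ be a bounded complex on $V\times J$ whose cohomology sheaves are constant on each $\{v\}\times J$. Then restriction $H^*(V\times J,E)\to H^*(V\times J',E)$ is an isomorphism.

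## 3. Proof of Theorem 1

**Lemma 2.**

1. *The transverse $k$-planes form a Zariski open subset of the Grassmann bundle $\mathrm{Gr}_k(TX)$.*
2. *Every irreducible closed $Z\subset X$ has a dense open subset $Z^\circ\subset Z_{\rm reg}$ such that $T_xZ\subset I_y$ for all $x\in Z^\circ$ and $y\in f^{-1}(x)$.*
3. *$\Delta^i$ is Zariski closed, and all its components have codimension at least $i$.*

*Proof.* (1) Consider the pairs $(y,W)\in Y\times_X\mathrm{Gr}_k(TX)$ with $W+I_y\ne T_{f(y)}X$. Over each stratum they are defined by an algebraic rank condition, so they form a constructible set. By Whitney's condition (a), any limit at $y$ of tangent spaces of a stratum contains $T_yS_y$. The set is therefore closed under limits, and so it is Zariski closed. Its image in $\mathrm{Gr}_k(TX)$ is the set of non-transverse planes, which is closed because $f$ is proper.

(2) Partition $f^{-1}(Z_{\rm reg})$ into finitely many smooth locally closed subvarieties $P$, each contained in a stratum. By generic smoothness, all the maps $P\to Z_{\rm reg}$ are submersions over some dense open $Z^\circ$. If $y\in P$ lies over $x\in Z^\circ$, then $T_xZ=df_y(T_yP)\subset I_y$.

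(3) We may assume $i\ge1$. The projection $\mathrm{Gr}_{i-1}(TX)\to X$ is open, so $\Delta^i$ is closed by part 1. Suppose a component $Z$ has codimension at most $i-1$, and take $x\in Z^\circ$. Some $(i-1)$-plane $W$ satisfies $W+T_xZ=T_xX$. By part 2 it is transverse, contradicting $x\in\Delta^i$. ∎

**Lemma 3 (half-ball lemma).** *Let $\xi\in T_x^*X$ be a nonzero covector with transverse kernel. Let $g$ be a smooth real function near $x$ with $g(x)=0$ and $dg_x=\operatorname{Re}\xi$. Then $M_{g,x}(Rf_*F)=0$.*

*Proof.* Work over the domain of $g$, and put $h=g\circ f$. We have $R\Gamma_{\{g\ge0\}}Rf_*=Rf_*R\Gamma_{\{h\ge0\}}$, so proper base change gives
$$M_{g,x}(Rf_*F)=R\Gamma\big(f^{-1}(x),\,R\Gamma_{\{h\ge0\}}F\big).$$
It suffices to show that the stalk $M_{h,y}(F)$ vanishes at each $y\in f^{-1}(x)$.

Since $\ker\xi+I_y=T_xX$, the complex linear form $\xi$ is nonzero on $I_y$. Hence so is its real part, which means that $d(h|_{S_y})_y\neq0$.

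If the stratification is trivial, $h$ is a coordinate at $y$ and $F$ is constant near $y$. A small coordinate ball $U$ and the half-ball $U\cap\{h<0\}$ are both contractible. Thus $M_{h,y}(F)=0$.

In general, the isotopy lemma gives a basis of neighbourhoods of $y$ of the form $U=V'\times(-\delta,\delta)$, with $U\cap\{h<0\}=V'\times(-\delta,0)$. The cohomology sheaves of $F$ are constant on the segments. By homotopy invariance, $H^*(U,U\cap\{h<0\};F)=0$. Again $M_{h,y}(F)=0$. ∎

**Proof of Theorem 1.** By Lemma 2(3), it suffices to prove $Z\subset\Delta^c$. Suppose not. Then $c\geq1$, and at some smooth point $x_0$ of $Z$ there is a transverse subspace $W$ of dimension $c-1$. Since
$$\dim(W+T_{x_0}Z)\le(c-1)+(n-c)=n-1, \tag{3}$$
some nonzero covector kills both $W$ and $T_{x_0}Z$. This covector is conormal to $Z$. Its kernel contains $W$, and so is transverse. By Lemma 2(1) and the irreducibility of $T^*_ZX$, a general point $(x,\xi)$ of $T^*_ZX$ also has $\xi\ne0$ and $\ker\xi$ transverse.

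Fix such a general point. As $Z$ is smooth at $x$, we can write $\xi=d\gamma_x$ for a holomorphic function $\gamma$ near $x$ that vanishes on $Z$. In local coordinates $z$ centred at $x$, put
$$g=\operatorname{Re}\gamma+|z|^2 .$$
Then $dg_x=\operatorname{Re}\xi$, and $g=|z|^2$ on $Z$. Since $G$ is a summand of $Rf_*F$, Lemma 3 gives
$$M_{g,x}(G)=0 .$$

In case (a), formula (2) shows that the coefficient of $T^*_ZX$ in $CC(G)$ is zero. This is a contradiction.

In case (b), since $x$ is general in $Z$, we have $G_x\neq0$ and the support of $G$ coincides with $Z$ near $x$. As $g\ge0$ on $Z$, formula (1) gives $G_x=M_{g,x}(G)=0$. This is again a contradiction. ∎

This completes the proof of Theorems A and B.

## 4. Positive characteristic

Let $k$ be an algebraically closed field and $\ell$ a prime invertible in $k$. For a map of smooth $k$-varieties, define $\Delta^i$ as above, using the trivial stratification. By the Jacobian criterion, this agrees with the definition by transverse discs in [MS, §4].

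**Theorem 4.** *Let $f:Y\to X$ be a proper map of smooth $k$-varieties, and let $G$ be a direct summand of $Rf_*\mathbb Q_\ell$. Let $Z$ be an irreducible component of the support of $G$, of codimension $c$. Then $Z\subset\Delta^c$. In particular, if $\operatorname{codim}\Delta^c\ge c$, then $Z$ is a component of $\Delta^c$.*

This contains [MS, Theorem 4.3]. A finite ground field is handled by passing to its algebraic closure, and a singular base by a local embedding.

We replace $M_{g,x}$ by the stalk of the étale vanishing cycle functor $\Phi$. We use its two basic properties [SGA7, XIII, §2.1]: it vanishes on the constant sheaf wherever the function is smooth, and it commutes with proper direct image.

*Proof.* For smooth $Y$, the proof that $\Delta^c$ is closed uses only a rank condition and properness, so it holds over $k$. Suppose $Z\not\subset\Delta^c$. Choose a closed point $x\in Z_{\rm reg}\setminus\Delta^c$ with $G_x\neq0$ that lies on no other component of the support.

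By the count (3), there is a nonzero covector $\xi$ at $x$ that is conormal to $Z$ and has transverse kernel. Write $\xi=d\gamma_x$, with $\gamma$ regular near $x$ and zero on $Z$. Then $\gamma\circ f$ is smooth along $f^{-1}(x)$, so
$$\Phi_\gamma(Rf_*\mathbb Q_\ell)_x=R\Gamma\big(f^{-1}(x),\Phi_{\gamma\circ f}\mathbb Q_\ell\big)=0 .$$
Hence $\Phi_\gamma(G)_x=0$. But near $x$ the complex $G$ is supported in $\gamma^{-1}(0)$, so its nearby cycles vanish. Thus $\Phi_\gamma(G)_x$ is a shift of $G_x\ne0$, a contradiction. ∎

## 5. Complement: the auxiliary Theorem C

Return to the setting of §1, and put
$$\Lambda=\{(x,\xi)\in T^*X:\ \xi|_{I_y}=0\text{ for some }y\in f^{-1}(x)\}.$$
For smooth $Y$, this is the set $\tilde f(df^{-1}(0_Y))$ of [MS]. It consists of the zero section over $f(X)$ and the nonzero covectors with non-transverse kernel. It is closed by Lemma 2(1).

**Proposition 5.** *Every component of $\Lambda$ has dimension at most $n$. The components of dimension $n$ are exactly the varieties $T_Z^*X$, where $Z\subset f(X)$ is a codimension-$c$ component of $\Delta^c$ for some $c$.*

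The condition $Z\subset f(X)$ is automatic for $c\ge1$. For $c=0$ it discards the zero section over the components of $X$ that $f$ does not dominate.

*Proof.* Let $C$ be a component of $\Lambda$, and let $Z$ be the closure of its image in $X$. By Lemma 2(2), every covector of $\Lambda$ over $Z^\circ$ is conormal to $Z$. Hence $C\subset T^*_ZX$. So $\dim C\le n$, with equality exactly when $C=T^*_ZX$.

By Lemma 2(3), it remains to show that for irreducible closed $Z\subset f(X)$ of codimension $c$,
$$T^*_ZX\subset\Lambda\iff Z\subset\Delta^c .$$
For $c=0$ both sides hold. Let $c\ge1$ and $x\in Z^\circ$. If $x\notin\Delta^c$, the count (3) gives a transverse hyperplane containing $T_xZ$.

Conversely, let $H\supset T_xZ$ be a transverse hyperplane, and write $H=W\oplus T_xZ$. By Lemma 2(2), $W+I_y=H+I_y=T_xX$ for every $y\in f^{-1}(x)$. So $W$ is a transverse $(c-1)$-plane, and $x\notin\Delta^c$.

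Thus $x\in\Delta^c$ exactly when every covector conormal to $Z$ at $x$ lies in $\Lambda$. Taking closures finishes the proof. ∎

Theorem C of [MS] states that these conormal varieties make up all of $\Lambda$. By Proposition 5, this is equivalent to $\Lambda$ having pure dimension $n$. The proof in [MS] applies to $\Lambda$ a theorem about Lagrangian sets [MS, Theorem 2.6], so it assumes this purity. Proposition 5 recovers Theorem C under the same assumption.

I neither prove nor disprove the assumption, and it does not appear to be a formality.

* It fails for the non-proper complex map $(t,y)\mapsto(t,t^2y)$, and for the proper real map $(t,y)\mapsto(t,y^3+t^2y)$. In both cases $\Lambda$ is the zero section together with a single line over the origin.
* For the Albanese map $Y\to A$ of a smooth projective variety, $\Lambda$ projects onto the set of holomorphic one-forms on $Y$ that have a zero. Every conormal variety in $T^*A$ projects onto a linear subspace [DHL, §3.1]. Purity would therefore imply that this set of one-forms is a finite union of linear subspaces. That question is raised in [DHL, §1.1], and I know of no answer to it. A refined version is disproved in [DHLW].

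Section 3 shows that Theorems A and B hold independently of this question.

## References

[B] A. Beilinson, *Constructible sheaves are holonomic*, Selecta Math. 22 (2016).

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[dCHM] M. A. de Cataldo, J. Heinloth, L. Migliorini, *A support theorem for the Hitchin fibration: the case of $GL_n$ and $K_C$*, arXiv:1906.09582.

[DGT] G. Dobrovolska, V. Ginzburg, R. Travkin, *Moduli spaces, indecomposable objects and potentials over a finite field*, arXiv:1612.01733.

[DHL] Y. Dutta, F. Hao, Y. Liu, *Generic vanishing, 1-forms, and topology of Albanese maps*, arXiv:2104.07074.

[DHLW] J. Du, F. Hao, H. Li, Z. Wang, *Geometry of holomorphic one-forms on smooth projective varieties*, arXiv:2606.08185.

[GM1] M. Goresky, R. MacPherson, *Intersection homology II*, Invent. Math. 72 (1983).

[GM2] M. Goresky, R. MacPherson, *Stratified Morse Theory*, Springer, 1988.

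[H] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[K] M. Kashiwara, *Index theorem for constructible sheaves*, Astérisque 130 (1985), 193–209.

[KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.

[M] J. Mather, *Notes on topological stability*, Bull. Amer. Math. Soc. 49 (2012).

[MS] L. Migliorini, V. Shende, *Higher discriminants and the topology of algebraic maps*, Algebr. Geom. 5 (2018); arXiv:1307.4059. Numbering follows the arXiv version.

[MSV] L. Migliorini, V. Shende, F. Viviani, *A support theorem for Hilbert schemes of planar curves, II*, arXiv:1508.07602.

[MSY] D. Maulik, J. Shen, Q. Yin, *Fourier–Mukai transforms and the decomposition theorem for integrable systems*, arXiv:2301.05825.

[S] J. Schürmann, *Topology of Singular Spaces and Constructible Sheaves*, Birkhäuser, 2003.

[SGA7] P. Deligne, N. Katz, *Groupes de monodromie en géométrie algébrique II*, Lecture Notes in Math. 340, Springer, 1973.

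[SV] W. Schmid, K. Vilonen, *Characteristic cycles of constructible sheaves*, Invent. Math. 124 (1996).
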